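\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\D}{\mathrm{Diff}^0(M)}
\newcommand{\I}{\mathcal I(M)}
\newcommand{\Aun}{\mathrm{Aut}^1(X_0)}

\numberwithin{equation}{section}

\title{Kuranishi, Teichm\"uller and ruled manifolds}
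\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32G05, 32G15, 14D23}

\begin{document}

\begin{abstract}
A point of the Teichm\"uller stack is exceptional if the Kuranishi stack is not a local model there. We prove that a projective manifold of dimension at least two is birational to an exceptional one if and only if it is ruled. Meersseman's conjecture that K\"ahler points are never exceptional holds for all non-ruled K\"ahler manifolds, but fails already for a rational surface. The exceptional locus may have codimension one, and it need not be closed. In the non-K\"ahler setting it may be dense in an open set.
\end{abstract}

\maketitle

\section{Introduction.}

Consider a compact connected complex manifold $X_0$, and call $M$ its smooth model. Its small deformations are parametrized by the Kuranishi space $K_0$. They also fill a neighborhood of $X_0$ in the Teichm\"uller space, the quotient of the space $\I$ of complex structures on $M$ by the group $\D$ of diffeomorphisms isotopic to the identity. Catanese \cite{Cat} asked when these two spaces are locally homeomorphic, and showed that they are for K\"ahler manifolds with trivial canonical bundle.

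Meersseman \cite{Stacks,KT} moved the question to stacks. One then asks whether the identifications between nearby structures are all generated by the group $\Aun=\Aut(X_0)\cap\D$. If so, one says that Kur=Teich at $X_0$. Otherwise $X_0$ is \emph{exceptional}. By \cite[Theorem 6.5]{KT}, the closure of the exceptional points is a strict analytic substack of the K\"ahler part of the Teichm\"uller stack.

The closest later work is \cite{Geo}. It conjectures that there is no exceptional K\"ahler point, whereas exceptional points can be dense in a non-K\"ahler connected component \cite[Conjecture 6.2]{Geo}. It constructs a non-K\"ahler exceptional point for a variant, the $\Z$-Teichm\"uller stack. For the Teichm\"uller stack itself, it leaves open the existence of any exceptional point. It also asks whether exceptional points form a closed set.

We settle the K\"ahler half of this conjecture, and find the reason why it fails. Theorem \ref{nonruled} says that Kur=Teich holds at \emph{every} non-ruled K\"ahler point, rather than at a generic one. Theorem \ref{ruled} says that, for \emph{every} compact K\"ahler manifold $Y$ of positive dimension, some blow-up $X_0$ of $Y\times\PP^1$ is exceptional. In these examples $\Aun$ is trivial, and yet no neighborhood of the base point of $K_0$ injects into the Teichm\"uller space. Together, the two theorems give Corollary \ref{main}:
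\begin{quote}
\emph{A projective manifold of dimension at least two, or a compact K\"ahler surface, is bimeromorphic to an exceptional K\"ahler manifold if and only if it is ruled.}
\end{quote}

We then show that \cite[Theorem 6.5]{KT} is sharp in three ways. The exceptional locus may have codimension one (Proposition \ref{divisor}). It need not be closed (Proposition \ref{notclosed}). And the K\"ahler hypothesis cannot be removed: if $M$ is the product of a genus two surface with $S^3\times S^3$, exceptional points are dense in a non-empty open subset of $\I$ (Theorem \ref{nonkahler}). The last construction also yields manifolds for which $\Aut^1$ has infinitely many components. This answers Problems 8.4 and 8.5 of \cite{KT}. We do not obtain density in a whole connected component, nor a complete classification for non-algebraic K\"ahler manifolds of higher dimension; see Section \ref{open}.

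Several ideas are borrowed. The use of cycle spaces comes from \cite{Lie,KT}. The mechanism behind Theorem \ref{nonruled} is that of Matsusaka--Mumford \cite{MM}, carried to K\"ahler manifolds by Fujiki \cite{Fu81,Fu84}. Meersseman \cite{Aut1} and Catanese--Liu \cite{CL} constructed isotopically trivial automorphisms outside the identity component $\Aut^0$. We use the method of \cite{CL}, which is to blow up infinitely near points and to obtain isotopies by moving the centers. Our K\"ahler examples rest on non-proper actions of algebraic groups, as in \cite[Example 0.4]{GIT} and in Koll\'ar's bug-eyed covers \cite{Kol}.

\section{The Teichm\"uller and Kuranishi stacks: basic facts}

\subsection{Exceptional points}
We follow \cite[\S\S 3--4]{KT}. Write $X_J=(M,J)$ and $X_0=X_{J_0}$, and let $n$ be the complex dimension. Kuranishi's Theorem gives an isomorphism
\begin{equation}\label{kur}
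(\xi,J)\in W\times K_0\longmapsto J\cdot e(\xi)\in V
\end{equation}
onto a neighborhood $V$ of $J_0$ in $\I$. Here $W$ is a small neighborhood of $0$ in a complement of $H^0(X_0,\Theta)$ in the space of smooth vector fields, and $e$ is an exponential chart of $\D$. We fix $W$, small enough for the differentials of the $e(\xi)^{\pm1}$ to be uniformly bounded, and we shrink $V$ by shrinking $K_0$. The set
\[
\mathcal D_1=\{g\circ e(\xi)\mid g\in\Aun,\ \xi\in W\}
\]
is a neighborhood of $\Aun$ in $\D$.

An \emph{arrow} is a biholomorphism $f:X_J\to X_{J'}$ with $J,J'\in K_0$ and $f\in\D$. Arrows form an analytic groupoid $\mathcal T_V\rightrightarrows K_0$, which presents the open substack $\mathscr T(M,V)$ of the Teichm\"uller stack. An arrow is \emph{admissible} if it lies in the subgroupoid generated by the arrows belonging to $\mathcal D_1$. This open subgroupoid presents the Kuranishi stack $\mathscr A_1$. So $\mathscr A_1\to\mathscr T(M,V)$ is an isomorphism exactly when all arrows are admissible.

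\begin{definition}
The manifold $X_0$ satisfies \emph{Kur=Teich} if there are arbitrarily small $K_0$ over which all arrows are admissible. Otherwise it is \emph{exceptional}.
\end{definition}

As in \cite{Geo}, the word covers every failure of Kur=Teich, including the adherent and wandering points of \cite[\S 7]{KT}. Admissibility is slightly more restrictive in \cite{Geo}, so the exceptional points built below are a fortiori exceptional there.

We shall use the theorem of Lieberman and Fujiki \cite{Lie,Fu78}: if $X$ is compact K\"ahler, $\Aut^0(X)$ has finite index in the group of automorphisms fixing a given K\"ahler class.

\subsection{Escaping sequences}
A sequence of arrows $f_k:X_{J_k}\to X_{J'_k}$ is \emph{escaping} if $J_k$ and $J'_k$ tend to $J_0$ and no subsequence of $(f_k)$ converges in $\Diff(M)$.

\begin{lemma}\label{criterion}
\begin{enumerate}[\rm i)]
\item If there is no escaping sequence, then every arrow over a small enough $K_0$ lies in $\mathcal D_1$. In particular Kur=Teich holds.
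\item If there is an escaping sequence and $\Aun$ is compact, then $X_0$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J_k,J'_k\to J_0$, any limit of $(f_k)$ in $\Diff(M)$ belongs to $\Aun$, hence to the interior of $\mathcal D_1$. This gives i).

For ii), fix a Riemannian metric and set $\|f\|=\max(\sup|df|,\sup|df^{-1}|)$. Then $\|f\circ f'\|\leq\|f\|\,\|f'\|$. Suppose that $J_k,J_k'\to J_0$ and that $\|f_k\|$ is bounded. By Ascoli's Theorem, $f_k$ and $f_k^{-1}$ converge uniformly along a subsequence. The Cauchy estimates, in local charts of the Kuranishi family, make the convergence $C^\infty$. It follows that $\|f_k\|\to\infty$ for an escaping sequence.

Since $\Aun$ is compact, there is $c>1$ with $\|f\|<c$ on $\mathcal D_1$. Over a small enough $K_0$, no arrow satisfies $c\leq\|f\|\leq c^2$. Otherwise we could extract a limit $g\in\Aun$ with $\|g\|\geq c$. So the arrows with $\|f\|<c$ form a subgroupoid, and it contains all admissible arrows. The tail of an escaping sequence is therefore not admissible.
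\end{proof}

\subsection{Families}\label{families}
Let $(X_h)_{h\in H}$ be a holomorphic family of compact manifolds over a manifold $H$, with $X_{h_0}=X_0$. Trivialize it smoothly over a ball $U\ni h_0$. Near $h_0$, Kuranishi's Theorem gives a holomorphic map $\kappa$ to $K_0$ and biholomorphisms $X_h\to X_{\kappa(h)}$. These are diffeomorphisms of $M$, continuous in $h$ and equal to the identity at $h_0$. Hence escaping sequences may be constructed in any such family.

\begin{lemma}\label{isotopy}
Assume $H$ simply connected. Let $(h(s))_{0\leq s\leq1}$ be a path in $H$ with ends in $U$. Let $F_s:X_{h(0)}\to X_{h(s)}$ be a continuous family of diffeomorphisms with $F_0=Id$. Then $F_1\in\D$.
\end{lemma}

\begin{proof}
The isotopy classes of diffeomorphisms $M\to X_h$ form a covering of $H$, which is trivial. The trivialization over $U$ lies in one sheet, and $s\mapsto[F_s]$ is a path in that sheet.
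\end{proof}

Thus, if a connected Lie group acts on a family with simply connected base, the isomorphisms it induces between fibers over $U$ are isotopic to the identity.

\section{Non-ruled K\"ahler points}

We call a compact complex manifold \emph{ruled} if it is bimeromorphic to the projectivization of a holomorphic vector bundle of rank at least two over a compact complex manifold. For projective manifolds and for surfaces, this means bimeromorphic to $Y\times\PP^1$ with $Y$ projective. Indeed the base is then Moishezon, so the bundle is generically trivial. Ruled manifolds are uniruled, and in particular have negative Kodaira dimension.

\subsection{Limits of isomorphisms}
We first recall the negativity lemma, cf.\ \cite[Lemma 3.39]{KM}, and its short proof.

\begin{lemma}\label{negativity}
Let $\pi:\mathcal W\to\mathcal Z$ be a proper bimeromorphic morphism of complex manifolds, which is an isomorphism outside a compact set. Let $D$ be a $\pi$-exceptional real divisor with $D\cdot C\geq0$ for every contracted curve $C$. Then $D\leq0$.
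\end{lemma}

\begin{proof}
Pulling $D$ back to a higher model, we may assume by \cite{Hir} that $\pi$ is a composite of blow-ups with smooth centers. There is then an effective divisor $A$, whose support is the whole exceptional locus, with $A\cdot C<0$ for every contracted curve. If $D$ has a positive coefficient, choose $c>0$ such that $cA-D$ is effective and its support omits some exceptional component. That component is covered by contracted curves. One of them is not contained in the support of $cA-D$, so satisfies $(cA-D)\cdot C\geq0$. This is a contradiction.
\end{proof}

The next statement is of Matsusaka--Mumford type \cite{MM,Fu81}. We give a proof because our classes need not remain of type $(1,1)$ on the nearby fibers.

\begin{proposition}\label{mm}
Let $\X$ and $\X'$ be smooth proper families over a disk $\Delta$, with non-ruled central fibers. Let $\Phi:\X\dashrightarrow\X'$ be a bimeromorphic map over $\Delta$ which is biholomorphic over $\Delta\setminus\{0\}$. Let $\alpha\in H^2(\X,\R)$ and $\alpha'\in H^2(\X',\R)$ restrict to K\"ahler classes on the central fibers, and assume $\Phi_t^*\alpha'=\alpha$ on $X_t$ for $t\neq0$. Then $\Phi$ is biholomorphic.
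\end{proposition}

\begin{proof}
By Hironaka's elimination of indeterminacies, there is a composite $p:\mathcal W\to\X$ of blow-ups, with smooth centers over $0$, such that $q=\Phi\circ p$ is holomorphic. The central fiber of $\mathcal W$ consists of the strict transform of $X_0$ and of the $p$-exceptional divisors $E_i$, which are ruled. Exactly one of these components is mapped onto $X'_0$ by $q$, and it is mapped bimeromorphically. It cannot be one of the $E_i$. So all the $E_i$ are $q$-exceptional.

We have $H^2(\mathcal W,\R)=p^*H^2(\X,\R)\oplus\bigoplus\R[E_i]$. Write $q^*\alpha'=p^*\beta+[D]$ with $D=\sum a_iE_i$. Restricting to a fiber over $t\neq0$ gives $\beta=\alpha$. Thus, for every curve $C$ in the central fiber,
\begin{equation}\label{DC}
D\cdot C=\alpha'\cdot q_*C-\alpha\cdot p_*C .
\end{equation}
This is non-negative if $p$ contracts $C$, and non-positive if $q$ does. Lemma \ref{negativity}, applied to $(p,D)$ and to $(q,-D)$, yields $D=0$.

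By \eqref{DC}, $q$ now contracts every curve contracted by $p$. The fibers of $p$ are connected and projective, so $q$ is constant on them, and $\Phi$ is holomorphic. The same holds for $\Phi^{-1}$ by symmetry.
\end{proof}

\subsection{Kur=Teich}

\begin{theorem}\label{nonruled}
Let $X_0$ be a non-ruled compact K\"ahler manifold. Then there is no escaping sequence at $X_0$. Hence $\mathscr A_1\to\mathscr T(M,V)$ is an isomorphism for every small enough $V$.
\end{theorem}

\begin{proof}
Let $f_k:X_{J_k}\to X_{J'_k}$ be arrows with $J_k,J'_k\to J_0$, and let $\gamma_k$ be their graphs. We look for a convergent subsequence, so we may replace $K_0$ by its reduction.

Let $\omega$ be a K\"ahler form on $X_0$, and put $\Omega=pr_1^*\omega+pr_2^*\omega$ on $M\times M$. On complex $n$-planes tangent to $X_0\times X_0$, the form $\Omega^n$ is $n!$ times the Riemannian volume form. By compactness, it is at least half the volume form on complex $n$-planes tangent to $X_J\times X_{J'}$, for $J,J'$ near $J_0$. Therefore, for large $k$,
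\[
\mathrm{Vol}(\gamma_k)\leq2\int_M(\omega+f_k^*\omega)^n=2^{n+1}\int_M\omega^n .
\]
The compact $n$-cycles lying in the fibers $X_J\times X_{J'}$ form a reduced analytic space over $K_0\times K_0$ \cite{Bar}. In it, cycles of bounded volume lying over a compact set form a relatively compact subset \cite[Theorem 1]{Lie}. So we may assume that $\gamma_k$ converges to a cycle $\gamma$ of $X_0\times X_0$.

Let $S$ be a small neighborhood of $\gamma$ in this space. All cycles of $S$ have the homology class of the diagonal of $M\times M$. Let $S'\subset S$ consist of the cycles for which one of the two projections has a fiber of positive dimension. It is analytic, by semicontinuity of fiber dimension and Remmert's proper mapping theorem. A cycle of $S\setminus S'$ is finite of total degree one over each factor. It is therefore reduced and irreducible, and it is the graph of a biholomorphism. In view of its class, this biholomorphism acts trivially on $H^*(M,\R)$.

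We claim that $\gamma\notin S'$. Assume the contrary. Since $\gamma_k\notin S'$, the point $\gamma$ is adherent to $S\setminus S'$. So there is a holomorphic map $\Delta\to S$ sending $0$ to $\gamma$ and $\Delta\setminus\{0\}$ into $S\setminus S'$. Pulling back the Kuranishi family by the two induced maps $\Delta\to K_0$, we get families $\X$ and $\X'$ with central fiber $X_0$. The union of the supports of the cycles is analytic in $\X\times_\Delta\X'$, and is the closure of its part over $\Delta\setminus\{0\}$. Hence it is the graph of a bimeromorphic map $\Phi$. Proposition \ref{mm} applies with $\alpha=\alpha'=[\omega]$. So $\Phi$ is biholomorphic and $\gamma$ is supported on the graph of $\Phi_0$, contradicting $\gamma\in S'$.

Thus $\gamma$ is the graph of an automorphism $g$ of $X_0$. Convergence of the graphs implies that $f_k\to g$ uniformly, hence in $\Diff(M)$ by the Cauchy estimates. We conclude with Lemma \ref{criterion}, i).
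\end{proof}

\section{Ruled K\"ahler points}

\begin{theorem}\label{ruled}
Let $Y$ be a compact K\"ahler manifold of dimension $n-1\geq1$. There is a K\"ahler manifold $X_0$, obtained from $Y\times\PP^1$ by finitely many blow-ups of points, such that
\begin{enumerate}[\rm i)]
\item $\Aun$ is trivial;
\item $X_0$ is exceptional;
\item the map from $K_0$ to the Teichm\"uller space is injective on no neighborhood of $J_0$.
\end{enumerate}
For $Y=\PP^1$, ten blow-ups suffice.
\end{theorem}

\subsection{A family of blow-ups}
Let $w$ be the affine coordinate of $\PP^1$. The stabilizer of $w=0$ in $\mathrm{PGL}_2(\C)$ is the connected group
\[
B=\Big\{w\mapsto\frac{\lambda w}{1+\mu w}\ \Big|\ \lambda\in\C^*,\ \mu\in\C\Big\}.
\]

\begin{lemma}\label{points}
There are distinct points $y_1,\dots,y_r$ of $Y$, with $r\geq3$, such that the only automorphism of $Y$ fixing them and acting trivially on $H^2(Y,\R)$ is the identity.
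\end{lemma}

\begin{proof}
First choose at least three points such that no non-zero holomorphic vector field of $Y$ vanishes at all of them. Let $G$ be the group of automorphisms fixing them and acting trivially on $H^2(Y,\R)$. Let $X'$ be the blow-up of $Y\times\PP^1$ at the points $(y_j,0)$. Vector fields on $X'$ are those of $Y\times\PP^1$ vanishing at these points, so $\Aut^0(X')=B$. The group $G$ lifts to $X'$, acts trivially on $H^2(X',\R)$ and meets $B$ trivially. It is finite by the Lieberman--Fujiki theorem. Finally, add a point fixed by no non-trivial element of $G$, if there is such an element.
\end{proof}

Set $(m_1,\dots,m_r)=(5,3,2,1,\dots,1)$ and consider the vector space
\[
H=\bigoplus_{j=1}^r w\C[w]/(w^{m_j}).
\]
Fix local coordinates of $Y$ centered at each $y_j$. To $h=(f_1,\dots,f_r)\in H$ we attach the smooth curve germs
\[
w\longmapsto\big((f_j(w),0,\dots,0),w\big)\in Y\times\PP^1
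\]
through the points $(y_j,0)$. For $j=1,\dots,r$ in turn, blow up $m_j$ times the point $w=0$ of the successive strict transforms of the $j$-th germ. In the standard charts, the centers after the first one are given by the coefficients of $w,\dots,w^{m_j-1}$ in $f_j$. So the $m_j$ centers determine $f_j$ modulo $w^{m_j}$, and are determined by it.

We obtain a holomorphic family $(X_h)_{h\in H}$ of K\"ahler manifolds, which we trivialize smoothly over $H$. The group $B$ acts on $H$ by $g\cdot f_j=f_j\circ g^{-1}$, and $Id\times g$ lifts to a biholomorphism $X_h\to X_{g\cdot h}$. This lift belongs to $\D$ by Lemma \ref{isotopy}. Conversely, we have the following, cf.\ \cite[\S 2]{CL} for automorphisms of surfaces.

\begin{lemma}\label{descent}
A biholomorphism $F:X_h\to X_{h'}$ acting trivially on $H^2(M,\R)$ is the lift of $Id\times g$ for some $g\in B$ with $g\cdot h=h'$.
\end{lemma}

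\begin{proof}
The classes pulled back from $Y\times\PP^1$, and those of the total transforms of the exceptional divisors, are constant in the family. Let $E$ and $E'$ be the last exceptional divisors of $X_h$ and $X_{h'}$. A line $\ell\subset E$ satisfies $E'\cdot F(\ell)=E\cdot\ell=-1$, so $F(\ell)\subset E'$. Hence $F(E)=E'$, and $F$ descends to the previous stage, sending center to center. By induction, it descends to an automorphism $\psi$ of $Y\times\PP^1$ acting trivially on $H^2$.

The curves $\psi(\{y\}\times\PP^1)$ have degree zero for a K\"ahler class of $Y$, so they are fibers of the first projection. The class of a point of $\PP^1$ pulls back to zero on the hypersurfaces $\psi(Y\times\{w\})$, so they are fibers of the second projection. Thus $\psi=g_Y\times g$. It fixes the points $(y_j,0)$, so $g\in B$, and $g_Y=Id$ by Lemma \ref{points}. As it respects all the centers, $g\cdot h=h'$.
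\end{proof}

\subsection{Proof of Theorem \ref{ruled}}
For $(t,s)\in\C^2$, put
\[
h_{t,s}=(tw^2+w^3,\ w^2,\ sw,\ 0,\dots,0)\in H,\qquad X_0=X_{h_{0,0}} .
\]

Suppose that $w\mapsto\lambda w/(1+\mu w)$ fixes $h_{0,0}$. The first two components give
\[
\lambda^3(w^3-3\mu w^4)\equiv w^3\pmod{w^5},\qquad \lambda^2w^2\equiv w^2\pmod{w^3}.
\]
Hence $\lambda=1$ and $\mu=0$. By Lemma \ref{descent}, this proves i).

For $t\neq0$, consider the involution
\[
g_t(w)=\frac{-w}{1-w/t}\in B .
\]
Modulo $w^5$, we have
\[
t\,g_t(w)^2+g_t(w)^3\equiv\Big(tw^2+2w^3+\frac3t w^4\Big)-\Big(w^3+\frac3t w^4\Big)=tw^2+w^3 .
\]
Also $g_t(w)^2\equiv w^2$ modulo $w^3$, and $g_t(w)\equiv-w$ modulo $w^2$. Therefore
\begin{equation}\label{fold}
g_t\cdot h_{t,s}=h_{t,-s}\qquad(t\neq0).
\end{equation}
As $t\to0$, the point $g_t(w)$ tends to $0$ for every $w\neq0$. So along no sequence $t\to0$ does $g_t$ converge to a homeomorphism of $\PP^1$. The projections $X_h\to\PP^1$ depend continuously on $h$, so the lifts of the $g_t$ to $X_{h_{t,0}}$ give an escaping sequence. Lemma \ref{criterion} yields ii).

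Let $\kappa$ be as in Section \ref{families}. By \eqref{fold}, the points $\kappa(h_{t,s})$ and $\kappa(h_{t,-s})$ have the same image in the Teichm\"uller space when $t\neq0$. To prove iii), we check that they are distinct for $(t,s)$ small and $s\neq0$. Otherwise, along a sequence $(t,s)\to0$ with $s\neq0$, we get biholomorphisms $X_{h_{t,s}}\to X_{h_{t,-s}}$ tending to the identity of $M$. By Lemma \ref{descent}, they come from elements of $B$ tending to the identity. But the third component forces $\lambda=-1$ for each of them, a contradiction.

For $Y=\PP^1$ we can take $r=3$, which makes $5+3+2$ blow-ups. \qed

\medskip
Combining Theorems \ref{nonruled} and \ref{ruled}, we obtain our main result.

\begin{corollary}\label{main}
Let $X$ be a projective manifold of dimension at least two, or a compact K\"ahler surface. The following are equivalent.
\begin{enumerate}[\rm i)]
\item $X$ is not ruled.
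\item Every compact K\"ahler manifold bimeromorphic to $X$ satisfies Kur=Teich.
\end{enumerate}
\end{corollary}

\begin{remark}
In Theorem \ref{ruled}, admissible arrows are identities by \eqref{kur}, so $\mathscr A_1=K_0$. The base change of $\mathscr A_1\to\mathscr T(M,V)$ to $K_0$ is then the source map $\mathcal T_V\to K_0$. The escaping sequence shows that it is not proper. So the word ``finite'' in \cite[Theorem 6.2]{KT} cannot be taken to include properness.
\end{remark}

\section{The exceptional locus in the K\"ahler setting}

Both examples of this section are blow-ups $\pi:X\to P=\PP^1\times\PP^2$ along a disjoint union $Z$ of points and of smooth conics lying in fibers $\{a\}\times\PP^2$. Recall that $\pi_*\Theta_X$ is the kernel of $\Theta_P\to N_Z$, and that the higher direct images vanish. Both $\Theta_P$ and $N_Z$ have no higher cohomology. Hence $H^2(X,\Theta)=0$, the Kuranishi space is smooth, and
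\begin{equation}\label{seq}
0\to H^0(X,\Theta)\to H^0(P,\Theta)\to H^0(Z,N_Z)\to H^1(X,\Theta)\to0
\end{equation}
is exact. The space $H^0(P,\Theta)=\mathfrak{sl}_2\oplus\mathfrak{sl}_3$ has dimension $11$. A point contributes $3$ to $h^0(N_Z)$, and a conic contributes $6$.

Let $q=x^2+2yz$, with bilinear form $b$, and let $Q$ be the conic $q=0$. Its stabilizer in $\mathrm{PGL}_3(\C)$ is the connected group $G=\mathrm{SO}(q)$. Set
\[
v=(1,0,0),\qquad v_t=(1,1,t),\qquad\sigma_t(x,y,z)=(x,z/t,ty)\quad(t\neq0).
\]
We shall use two facts.
\begin{enumerate}[(a)]
\item The map $\sigma_t$ preserves $q$ and fixes $v$ and $v_t$. Along no sequence $t\to0$ does it converge to a homeomorphism of $\PP^2$, since $\sigma_t[x:y:z]\to[0:1:0]$ whenever $z\neq0$.
\item No non-zero $A\in\mathfrak{so}(q)$ preserves both $\C v$ and $\C v_0$. Indeed $q(v)=q(v_0)=1$ forces $Av=Av_0=0$, and $A$ has even rank.
\end{enumerate}

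\subsection{Codimension one}

\begin{proposition}\label{divisor}
The blow-up $X_0$ of $P$ along $\{\infty\}\times Q$, $(0,[v])$ and $(1,[v_0])$ is exceptional, and its Kuranishi space is a smooth disk.
\end{proposition}

\begin{proof}
A vector field on $X_0$ has an $\mathfrak{sl}_2$ component vanishing at $0$, $1$ and $\infty$, hence zero. Its $\mathfrak{sl}_3$ component is zero by (b). By \eqref{seq}, $h^1(X_0,\Theta)=12-11=1$. Also $\Aun$ is finite, by the Lieberman--Fujiki theorem.

Moving the two points in their fibers gives a $G$-equivariant family over $\PP^2\times\PP^2$. By (a) and Lemma \ref{isotopy}, $\sigma_t$ induces an isotopically trivial automorphism of the fiber over $([v],[v_t])$. These automorphisms escape as $t\to0$, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{Non-closedness}

\begin{proposition}\label{notclosed}
The blow-up $X_0$ of $P$ along $\{0,1,\infty\}\times Q$ satisfies Kur=Teich, but is a limit of exceptional points.
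\end{proposition}

\begin{proof}
Let $H$ be the space of pairs $h=(f_1,f_2)$ of quadratic forms on $\C^3$ which are traceless with respect to $q$. Give it a Hermitian norm invariant under a maximal compact subgroup $G_c$ of $G$. Let $H_\varepsilon$ be the ball of small radius $\varepsilon$. For $h\in H_\varepsilon$, let $X_h$ be the blow-up of $P$ along
\[
\{\infty\}\times Q,\qquad\{0\}\times\{q+f_1=0\},\qquad\{1\}\times\{q+f_2=0\}.
\]
In \eqref{seq} for $X_0$, the algebra $\mathfrak{sl}_2$ accounts for the motions of the three fibers, and $\mathfrak{sl}_3/\mathfrak{so}(q)$ for the deformations of the first conic. So the Kodaira--Spencer map $H\to H^1(X_0,\Theta)$ is bijective, and we may take $K_0=H_\varepsilon$.

An arrow $X_h\to X_{h'}$ preserves the classes pulled back from $P$ and the class of each exceptional divisor. As in Lemma \ref{descent}, it descends to an automorphism of $P$ sending each center to the corresponding center. This automorphism is $Id\times g$, with $g\in G$ and $g\cdot h=h'$.

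Conversely, let $g\in G$ send $h\in H_\varepsilon$ into $H_\varepsilon$. Write $g=k\exp(i\xi)$, with $k\in G_c$ and $\xi\in\mathrm{Lie}(G_c)$. The function $s\mapsto|\exp(is\xi)\cdot h|^2$ is a non-negative combination of real exponentials, so is convex. Also $G_c$ is connected and preserves the norm. Hence $g$ is joined to the identity by a path $g_s$ with $g_s\cdot h\in H_\varepsilon$ for all $s$. Subdividing the path, we write the lift of $g$ as a product of arrows arbitrarily close to the identity. Thus $g$ defines an arrow, and every arrow is admissible. This holds for all small $\varepsilon$, so $X_0$ satisfies Kur=Teich.

For $u\in\C^3$, let $f_u=b(u,\cdot)^2-\frac13q(u)q$. This form is traceless, and it determines the line $\C u$ when $q(u)\neq0$. Fix a small $\delta\neq0$ and put $h_t=\delta(f_v,f_{v_t})$. By (b), the stabilizer of $h_0$ in $G$ is finite, so $\Aut^1(X_{h_0})$ is finite. By (a), the elements $-\sigma_t\in G$ fix $h_t$ and give an escaping sequence at $X_{h_0}$. So $X_{h_0}$ is exceptional, and it tends to $X_0$ as $\delta\to0$.
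\end{proof}

\section{The non-K\"ahler case}

\begin{theorem}\label{nonkahler}
Let $M=\Sigma\times S^3\times S^3$, with $\Sigma$ a closed oriented surface of genus two. There is a non-empty open subset $\mathcal U$ of $\I$ in which each of the following sets is dense:
\begin{enumerate}[\rm i)]
\item the structures for which $\Aut^1$ has infinitely many components;
\item the exceptional structures.
\end{enumerate}
In particular, the closure of the exceptional points is not a countable union of strict analytic substacks.
\end{theorem}

\subsection{A complete family}
We use bundles of Calabi--Eckmann manifolds \cite{CE}. Let $C$ be a curve of genus two. Let $\mathcal E_1$ and $\mathcal E_2$ be stable bundles of rank two and degree zero on $C$, and let $\mathrm{Im}\,\tau>0$. Let $L_\tau\subset(\C^*)^2$ be the subgroup $\{(e^z,e^{\tau z})\mid z\in\C\}$. Set
\[
X=\big((\mathcal E_1\setminus0)\times_C(\mathcal E_2\setminus0)\big)/L_\tau,\qquad S=\PP(\mathcal E_1)\times_C\PP(\mathcal E_2).
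\]
Then $p:X\to S$ is a principal bundle under the elliptic curve
\[
E=(\C^*)^2/L_\tau\simeq\C/(\Z+\tau\Z).
\]
Denote by $\pi:S\to C$ the projection.

The group $(\C^*)^2$ is the direct product of $L_\tau$ and $S^1\times S^1$, and the $\mathcal E_i$ are smoothly trivial. So $X$ is diffeomorphic to $M$, in such a way that $E\simeq S^1\times S^1$ acts by left multiplication on the group $S^3\times S^3$ of pairs of unit quaternions.

Let $R$ be the product of a small disk around $\tau$ with the Kuranishi space of the triple $(C,\mathcal E_1,\mathcal E_2)$. The latter is smooth and submerges onto the Kuranishi space of $C$, since $H^2$ vanishes on a curve. Stability being open, the construction gives a holomorphic family $(X_r)_{r\in R}$ of manifolds of the same type.

\begin{lemma}\label{complete}
We have $H^0(S,\Theta)=0$ and $\Aut^0(X)=E$. The family $(X_r)$ is complete at $X$.
\end{lemma}

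\begin{proof}
The sheaf $\pi_*\Theta_S$ is an extension of $\Theta_C$ by $\mathrm{End}_0\,\mathcal E_1\oplus\mathrm{End}_0\,\mathcal E_2$, where $\mathrm{End}_0$ denotes traceless endomorphisms. The higher direct images vanish. So $H^0(S,\Theta)=0$ by stability, and the deformations of the triple map onto $H^1(S,\Theta)$.

The exact sequence $0\to\OO_X\to\Theta_X\to p^*\Theta_S\to0$ gives $h^0(X,\Theta)=1$, whence $\Aut^0(X)=E$. Since $R^1p_*\OO_X\simeq\OO_S$ and $H^0(S,\Theta)=0$, the Leray spectral sequence gives $H^1(X,p^*\Theta_S)=H^1(S,\Theta)$. We get exact sequences
\begin{gather*}
H^1(X,\OO)\to H^1(X,\Theta)\to H^1(S,\Theta),\\
0\to H^1(C,\OO)\to H^1(X,\OO)\to H^1(E,\OO).
\end{gather*}
The image of the Kodaira--Spencer map of $R$ surjects onto $H^1(S,\Theta)$, as we just saw. The deformations which keep $S$ fixed have classes in $H^1(X,\Theta_{X/S})=H^1(X,\OO)$. Among them, twisting $\mathcal E_1$ by $\mathrm{Pic}^0(C)$ gives the subspace $H^1(C,\OO)$. Varying $\tau$ gives a class whose restriction to a fiber is the non-zero Kodaira--Spencer class of $E$. So the Kodaira--Spencer map is surjective, and the family is complete by \cite{KS}.
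\end{proof}

\subsection{Automorphisms}

\begin{lemma}\label{dichotomy}
If there is a non-constant holomorphic map $C\to E$, then $\Aut^1(X)$ has infinitely many components. If there is none, then $\Aut(X)$ is compact.
\end{lemma}

\begin{proof}
A holomorphic map $\varphi:C\to E$ defines the automorphism
\[
F_\varphi(x)=\varphi(\pi(p(x)))\cdot x .
\]
On $M$, this is left multiplication by a smooth map $\Sigma\to S^3\times S^3$. Such a map is null-homotopic, since $S^3\times S^3$ is $2$-connected. Hence $F_\varphi\in\Aut^1(X)$. If $\varphi$ is not constant, the $F_{m\varphi}$ for $m\in\Z$ are pairwise distinct modulo $\Aut^0(X)=E$.

Now assume that every $\varphi$ is constant. The group $\Aut(X)$ normalizes $E$, so it acts on $S$ and, by group automorphisms, on $E$. Automorphisms of $S$ preserve the fibration $\pi$, hence the class $-K_S+m\pi^*K_C$, which is ample for large $m$. As $H^0(S,\Theta)=0$, the group $\Aut(S)$ is finite. So a subgroup of finite index of $\Aut(X)$ commutes with $E$ and acts trivially on $S$. Its elements are given by holomorphic maps $S\to E$. These factor through $C$, so are constant. Thus $E$ has finite index in $\Aut(X)$.
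\end{proof}

\begin{proof}[Proof of Theorem \ref{nonkahler}]
Let $\mathcal U$ consist of the structures biholomorphic to one of the manifolds $X$ above, for a suitable orientation of $M$. It is open by Lemma \ref{complete}. It suffices to prove the density statements in each $R$.

In genus two the period map is a local isomorphism. So the map sending $r\in R$ to the pair $(\Pi,\tau)$, where $\Pi$ is the normalized period matrix of $C$, is open. Hence the $r$ for which $\tau$ and all entries of $\Pi$ lie in $\Q(i)$ form a dense set $R_1$. For such $r$, an integer multiple of a coordinate projection $\C^2\to\C$ maps the period lattice into $\Z+\tau\Z$. This gives a non-constant map $C\to E$, and Lemma \ref{dichotomy} proves i).

Next, fix a non-zero homomorphism $H_1(C,\Z)\to H_1(E,\Z)$. It is induced by a holomorphic map on an analytic subset of $R$. This subset is strict, since for a given $C$ it contains at most one value of $\tau$. By Baire's Theorem, the set $R_0$ of parameters with no non-constant map $C\to E$ is dense.

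Let $r\in R_0$. By Lemma \ref{dichotomy}, $\Aut^1(X_r)$ is compact. Choose $r_k\in R_1$ tending to $r$. The group $\Aut^1(X_{r_k})$ is not compact, so by Ascoli's Theorem it contains some $f_k$ with $\|f_k\|>k$. The sequence $(f_k)$ is escaping, and $X_r$ is exceptional by Lemma \ref{criterion}. This proves ii). The last assertion follows from Baire's Theorem.
\end{proof}

\begin{remark}
All our results hold for the $\Z$-Teichm\"uller stack of \cite{Geo}, in which $\D$ is replaced by the group of diffeomorphisms acting trivially on $H^*(M,\Z)$. Indeed, the arrows we construct are isotopic to the identity, whereas our restrictions on arrows and on $\Aut^1$ only use the action on real cohomology.
\end{remark}

\section{Open Problems}\label{open}

Over a non-algebraic base, a projectivized vector bundle need not be bimeromorphic to a product with $\PP^1$. Theorems \ref{nonruled} and \ref{ruled} leave these manifolds undecided.

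\begin{problem}
Which of them are bimeromorphic to an exceptional K\"ahler manifold?
\end{problem}

Theorem \ref{nonkahler} concerns an open set, because we do not control the large deformations of its members. The following part of \cite[Conjecture 6.2]{Geo} therefore remains.

\begin{problem}
Find a connected component of a Teichm\"uller stack in which exceptional points are dense.
\end{problem}

\end{document}
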